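# The exact integrability threshold for nonlinear Kolmogorov and Bellman equations of jump Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confortola and Fuhrman solved the nonlinear Kolmogorov and Hamilton–Jacobi–Bellman (HJB) equations of a jump Markov process with bounded rates and square-integrable data. We replace bounded rates by non-explosion, which is necessary, and we find the weakest possible integrability condition on the data. In their control problem, with rates at most $\lambda$, multipliers at most $R>1$ and horizon $T$, the function $w^2$ is replaced by
$$\Psi_T(w)=wR^{\,n},\qquad\text{where }\Big(\frac{n}{eR\lambda T}\Big)^{n}=1+w .$$
A nondecreasing function $\Theta$ can replace $\Psi_T$ if and only if $\liminf_{w\to\infty}\Theta(w)/\Psi_T(w)>0$.

## 1. Known results and what is new

Confortola and Fuhrman [CF, §§4–5] assume bounded rates, $L^2$ data and an $L^2$-Lipschitz generator. They prove well-posedness of the nonlinear Kolmogorov equation and represent its solution by a backward stochastic differential equation (BSDE). They identify the HJB solution with the value function when a minimizing control exists. The strongest later results I know are the following.

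* **Marked point processes.** Let $N$ count the jumps and let $A$ be its compensator. Confortola, Fuhrman and Jacod [CFJ] solve the BSDE with terminal value $\xi$ when $E[e^{\beta A_T}c^{N_T}|\xi|]<\infty$, with $c$ strictly above the Lipschitz constant and $\beta$ large. For bounded $A_T$ they deduce that $L^{1+\varepsilon}$ data suffice. In the bounded-rate control problem, Young's inequality would also give them the classes $w\exp(c'\log w/\log\log w)$ with $c'>\log R$. Confortola [C] assumes $E[e^{\beta A_T}|\xi|^p]<\infty$ with $p>1$. With unbounded rates these weights can exclude even constant data.
* **Wiener–Poisson noise.** Data in $L^p$, $p>1$, are treated in [Y, KP, EE]. For $p<2$, Kruse and Popier [KP] require a Lipschitz condition in the norm of $L^1+L^2$. The $L^1$ result of [H] assumes sublinear growth in the jump variable.
* **General Markov processes.** Barrasso and Russo [BR] give an $L^2$ theory of mild solutions on Polish spaces.
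* **Decision processes.** Unbounded rates are treated under Lyapunov drift conditions, for example in [WC].
* **Brownian noise only.** The critical class $w\exp(\mu\sqrt{2\log(1+w)})$ was found in [HT, BHT, FH].

This paper proves the following.

1. **Well-posedness at the exact threshold** (Theorem 1), for systems, on any measurable state space, and for every non-explosive process. No Lyapunov function and no moment of $N_T$ or $A_T$ is needed. The critical case is new even for the Poisson process.
2. **Identification of the value function** at that threshold, without assuming that minimizers exist (Theorem 2).
3. **Necessity** of the threshold and of non-explosion, and non-uniqueness just outside the uniqueness class (Theorem 3).

The case $q=2$ below extends [CF] and is close to the known $L^2$ theory. The main new case is $q=1$. I do not treat Brownian terms, merely monotone generators or non-dominated controls. Optimality refers to conditions on the law of the data; the weighted condition of [CFJ] is of a different kind.

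## 2. Setting and results

Let $K$ be a measurable space with measurable singletons. Let $\nu_{t,x}(d\eta)$, for $(t,x)\in[0,T]\times K$, be a kernel of finite measures on $K$ with
$$\nu_{t,x}(\{x\})=0,\qquad \Lambda(x):=\int_0^T\nu_{t,x}(K)\,dt<\infty .$$
Under $P^{t,x}$, the jump process $X$ starts from $x$ at time $t$. Its first jump $(T_1,X_{T_1})$ has law
$$\exp\Big(-\int_t^s\nu_{s',x}(K)\,ds'\Big)\nu_{s,x}(d\eta)\,ds\quad\text{on }(t,T]\times K,\tag{1}$$
and the process restarts after each jump $T_n$. Let $N_s$ count the jumps in $(t,s]$. Let $\tilde N$ be the jump measure minus its compensator $\nu_{s,X_{s-}}(d\eta)\,ds$. We use the filtration generated by the jumps and assume non-explosion:

**(A)** $N_T<\infty$ almost surely under every $P^{t,x}$.

Fix $q\in[1,2]$, with conjugate exponent $q'$, and constants $\kappa,L>0$, $\alpha\ge0$. Write $\|\cdot\|_p$ for the norm of $L^p(\nu_{t,x};\mathbb R^d)$, and put
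$$\|z\|_*=\inf\{\kappa\|z_1\|_q+L\|z_2\|_2:\ z=z_1+z_2\}.$$
The data are a measurable $g:K\to\mathbb R^d$ and a generator $f(t,x,y,z)\in\mathbb R^d$, defined for $y\in\mathbb R^d$ and $z\in L^q(\nu_{t,x})$. We set $f=0$ for other $z$.

**(M)** $f(\cdot,\cdot,\cdot,z)$ is measurable for each bounded measurable $z$.

**(L)** $|f(t,x,y,z)-f(t,x,y',z')|\le\alpha|y-y'|+\|z-z'\|_*$.

For $q=2$ these are the conditions of [CF]. For $q=1$ the norm is equivalent to that of [KP].

### The threshold

For $q=1$ the threshold depends on the size of the Lipschitz constant, which we measure as follows. For a unit vector $\theta$ and $\gamma\in\mathbb R^d$, put
$$B_p(\theta,\gamma)=|\theta+\gamma|^p-1-p\langle\theta,\gamma\rangle\ \ge0 .$$
Given $I\subset[2,\infty)$ and $\psi:I\to(0,\infty)$, let $\Gamma_{t,x}(\theta)$ be the set of $\gamma\in L^{q'}(\nu_{t,x})$ with $\int B_p(\theta,\gamma)\,d\nu_{t,x}\le\psi(p)$ for all $p\in I$. Put
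$$S_{t,x}(\theta,z)=\sup_{\gamma\in\Gamma_{t,x}(\theta)}\int\langle\gamma,z\rangle\,d\nu_{t,x},$$
and consider the condition
$$\langle\theta,f(t,x,y,z)-f(t,x,y,z')\rangle\le S_{t,x}(\theta,z-z')\quad\text{for all }t,x,y,z,z',\theta.\tag{2}$$

Let $q=1$, $R>1$ and $\lambda>0$. We say that $f$ has **type $(R,\lambda)$** if (2) holds with
$$I=[2,\infty),\qquad\psi(p)=\lambda R^p+bp\quad\text{for some }b\ge0.$$
This is no extra restriction: by Lemma 5, (L) implies type $(1+\kappa,L^2/\kappa^2)$.

For $t>0$ and $w\ge0$, let $n_t(w)$ be the solution $n\ge eR\lambda t$ of $(n/(eR\lambda t))^n=1+w$. Define
$$\Psi_t(w)=wR^{\,n_t(w)}\quad(q=1),\qquad\qquad\Psi_t(w)=w^q\quad(1<q\le2).$$
These functions are nondecreasing in $t$ and $w$. For $q=1$,
$$\Psi_t(w)=w\exp\Big((\log R+o(1))\frac{\log w}{\log\log w}\Big)\qquad(w\to\infty).$$
Put $G_t=|g(X_T)|+\int_t^T|f(s,X_s,0,0)|\,ds$. Our integrability assumption is

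**(I)** $E^{0,x}\Psi_T(G_0)<\infty$ for every $x\in K$.

### The equations

The nonlinear Kolmogorov equation is
$$\partial_tv(t,x)+\int\big(v(t,\eta)-v(t,x)\big)\nu_{t,x}(d\eta)+f\big(t,x,v(t,x),v(t,\cdot)-v(t,x)\big)=0,\qquad v(T,\cdot)=g.\tag{3}$$
A *solution* is a measurable $v$ such that, for every $x$, the function $v(\cdot,x)$ is absolutely continuous, $\int_0^T\!\int|v(s,\eta)|^q\nu_{s,x}(d\eta)\,ds<\infty$, and (3) holds for a.e. $t$.

The BSDE under $P^{t,x}$ is
$$Y_s=g(X_T)+\int_s^Tf(s',X_{s'},Y_{s'},Z_{s'})\,ds'-\int_s^T\!\!\int Z\,d\tilde N,\qquad s\in[t,T].\tag{4}$$
Here $Y$ is càdlàg and adapted, and $Z$ is predictable with $\int_t^T\|Z_s\|_q^q\,ds<\infty$ a.s.

We call $Y$ **admissible** if for every $\delta\in(t,T)$ there is $\varepsilon>0$ such that the variables $\Psi_\varepsilon(|Y_\tau|)$, for stopping times $\tau\in[\delta,T]$, are uniformly integrable. We call $v$ admissible if $v(s,X_s)$ is admissible under every $P^{0,x}$.

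**Theorem 1.** Assume (A), (M), (L) and (I), with $f$ of type $(R,\lambda)$ if $q=1$. Then (3) has exactly one admissible solution $v$. Under each $P^{t,x}$, equation (4) has exactly one admissible solution, namely
$$Y_s=v(s,X_s),\qquad Z_s=v(s,\cdot)-v(s,X_{s-}).\tag{5}$$

The solutions of [CF] satisfy $E\sup_s|Y_s|^2<\infty$ by Doob's inequality. They are therefore admissible and coincide with ours.

### Control

Let $d=1$ and let $U$ be a measurable space. Let $l(t,x,u)$ and $r(t,x,\eta,u)\ge0$ be measurable, with $\inf_ul(t,x,u)>-\infty$. Assume, for all $t,x,u$,
$$\|r-1\|_{q'}\le\kappa,\qquad\|r-1\|_2\le L.\tag{6}$$
If $q=1$, choose $R>1$, $\lambda>0$ and $b\ge0$ such that
$$\int\big(r^p-1-p(r-1)\big)\,d\nu_{t,x}\le\lambda R^p+bp\qquad\text{for all }p\ge2\text{ and all }t,x,u.\tag{7}$$
This is always possible by Lemma 5. In the setting of [CF], where $\nu_{t,x}(K)\le\lambda$ and $0\le r\le R$, condition (6) holds with $q=1$ and suitable $\kappa,L$, and (7) holds with $b=\lambda$.

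A control is any predictable $U$-valued process $u$. Let $D$ solve
$$dD_s=D_{s-}\int\big(r(s,X_{s-},\eta,u_s)-1\big)\tilde N(ds,d\eta),\qquad D_t=1.$$
Put $P_u=D_TP^{t,x}$ and
$$J(t,x,u)=E_u\Big[g(X_T)+\int_t^Tl(s,X_s,u_s)\,ds\Big].$$
The HJB equation is (3) with
$$f(t,x,z)=\inf_{u\in U}\Big\{l(t,x,u)+\int z(\eta)\big(r(t,x,\eta,u)-1\big)\nu_{t,x}(d\eta)\Big\}.\tag{8}$$
We assume (M) for this infimum, as is implicit in [CF].

**Theorem 2.** Assume also (A) and (I). Then the HJB equation has a unique admissible solution $v$. Each $P_u$ is a probability, and $J(t,x,u)\in(-\infty,\infty]$ is well defined. Moreover:

(a) $v(t,x)\le J(t,x,u)$ for every control. Equality holds if $u_s$ attains the infimum (8) at $(s,X_s,Z_s)$, $ds\otimes P^{t,x}$-a.e.

(b) If $U$ is a standard Borel space, then $v(t,x)=\inf_uJ(t,x,u)$. The infimum over feedback controls $u_s=\bar u(s,X_{s-})$ is the same.

### Sharpness

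**Theorem 3.** Fix $T,\lambda>0$ and $R>1$. When $q=1$, parts (a) and (b) concern the control problem with $U=\{1,R\}$, $r=u$, $l=0$, $g\le0$ and total rates at most $\lambda$.

(a) Let $q=1$ and let $X$ be the Poisson process of rate $\lambda$. For every $g\le0$, the HJB equation has an admissible solution if and only if (I) holds.

(b) Let $q\in[1,2]$, and let $\mu$ be a probability on $[0,\infty)$ with $\int\Psi_T\,d\mu=\infty$. There is a control problem with bounded rates and $l=0$, satisfying every hypothesis except (I), such that
$$P^{0,x}(G_0>w)\le C_x\,\mu((w,\infty))\qquad\text{for all }x,w.$$
Its value is $-\infty$ at some point, and its HJB equation has no admissible solution. Consequently, a nondecreasing $\Theta\ge0$ can replace $\Psi_T$ in (I) if and only if $\liminf_{w\to\infty}\Theta(w)/\Psi_T(w)>0$.

(c) There is a process with rates at most $\lambda$ for which (3), with $g=0$ and $f=(R-1)\int z\,d\nu$, has a nonzero solution satisfying
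$$E^{0,x}\sup_s\Theta_c(|v(s,X_s)|)<\infty\qquad\text{for all }x\text{ and }0\le c<\log R.$$
Here $\Theta_c(w)=w\exp(c\log w/\log\log w)\,1_{w\ge e^e}$.

(d) If (A) fails, then (3) with $f=g=0$ has a nonzero bounded solution.

The proof uses the reduction to ordinary differential equations between jumps from [CFJ]. The idea of a time-dependent test function comes from [FH]. Our test function is a Legendre transform that combines all exponents $p\ge2$, in the spirit of Yano's extrapolation.

## 3. Three lemmas

**Lemma 4.** Assume (M) and (L). Let $t,x,y$ depend measurably on a parameter $\omega$, and let $z(\omega,\eta)$ be jointly measurable. Then $f(t,x,y,z(\omega,\cdot))$ is measurable in $\omega$.

*Proof.* The function $z$ remains jointly measurable when $K$ is given a suitable sub-$\sigma$-field generated by a countable algebra. Enumerate the $\mathbb Q^d$-valued simple functions over that algebra as $(z_j)$. For every finite measure, they are dense in the $L^q$ space of the sub-$\sigma$-field.

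On the measurable set where $\|z(\omega,\cdot)\|_q<\infty$, let $j_n(\omega)$ be the first $j$ with $\|z(\omega,\cdot)-z_j\|_q<1/n$. Then $f(t,x,y,z_{j_n})$ is measurable by (M), and converges to the required function by (L). ∎

**Lemma 5.** For $q=1$, take $I=[2,\infty)$ and $\psi(p)=L^2\kappa^{-2}(1+\kappa)^p$. For $q>1$, take $I=\{q'\}$ and let $\psi(q')$ be a sufficiently large constant. Then every $\gamma$ with $\|\gamma\|_{q'}\le\kappa$ and $\|\gamma\|_2\le L$ belongs to $\Gamma_{t,x}(\theta)$, and (L) implies (2).

*Proof.* For $p\ge2$, the Hessian of $|y|^p$ has norm $p(p-1)|y|^{p-2}$. Taylor's formula gives
$$B_p(\theta,\gamma)\le|\gamma|^2p(p-1)\int_0^1(1-s)(1+s|\gamma|)^{p-2}\,ds .$$
This is at most $C_p(|\gamma|^2+|\gamma|^p)$. If $|\gamma|\le\kappa$, it is at most $|\gamma|^2\kappa^{-2}((1+\kappa)^p-1-p\kappa)$, as in Bennett's inequality. Integration proves the first claim.

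By Hahn–Banach, some linear functional dominated by $\|\cdot\|_*$ takes the value $\|z-z'\|_*$ at $z-z'$. It is dominated by both $\kappa\|\cdot\|_q$ and $L\|\cdot\|_2$, so it is represented by a $\gamma$ as in the statement. Hence $\|z-z'\|_*\le S_{t,x}(\theta,z-z')$. ∎

From now on, if $q=1$, let $\psi(p)=\lambda R^p+bp$ and let $m$ be Lebesgue measure on $I=[2,\infty)$. If $q>1$, take $I,\psi$ from Lemma 5 and $m=\delta_{q'}$. In both cases (2) holds. For $t,\rho,w\ge0$ define
$$H(t,\rho)=\int_I\rho^pe^{-t\psi(p)}\,m(dp),\qquad\Phi(t,w)=\sup_{\rho\ge0}\big(\rho w-H(t,\rho)\big).$$

**Lemma 6.**

(i) $\Phi$ is finite, nondecreasing in both variables, and $C^1$ on $(0,\infty)\times[0,\infty)$. The function $\Phi(0,\cdot)$ is continuous, is positive on $(0,\infty)$, and satisfies $w^q\le C(1+\Phi(0,w))$. Also $H(0,\beta)\le2\beta^2$ for $0\le\beta\le1/2$.

(ii) For fixed $t,c>0$, the ratio $(1+\Phi(t,cw))/(1+\Psi_t(w))$ lies between two positive constants.

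(iii) Let $t>0$, $w\ge0$, $|\theta|=1$, $z\in L^q(\nu_{s,x})$ and $\rho=\partial_w\Phi(t,w)$. Then
$$\partial_t\Phi(t,w)+\int\Big[\Phi(t,|w\theta+z|)-\Phi(t,w)-\rho\langle\theta,z\rangle\Big]d\nu_{s,x}\ \ge\ \rho\,S_{s,x}(\theta,z).\tag{9}$$
The integral may be $+\infty$.

*Proof.* (i) For $t>0$, $H$ is $C^1$, and $\partial_\rho H(t,\cdot)$ increases strictly from $0$ to $\infty$. So the maximizer $\rho$ is unique, is continuous in $(t,w)$, and solves $\partial_\rho H=w$. It follows that $\partial_w\Phi=\rho$ and
$$\partial_t\Phi=\int\psi(p)\rho^pe^{-t\psi(p)}m(dp),\qquad\rho w=\int p\,\rho^pe^{-t\psi(p)}m(dp).\tag{10}$$
If $q>1$, then $H(0,\beta)=\beta^{q'}$ and $\Phi(t,w)=c(t)w^q$ with $c(t)>0$. If $q=1$, then $H(0,\beta)=\beta^2/\log(1/\beta)$ for $0<\beta<1$, and $H(0,\beta)=\infty$ for $\beta\ge1$. The remaining claims follow from these formulas.

(ii) Only $q=1$ needs proof. Put $a=\lambda t$ and $n=n_t(w)$. The function $n\log(n/(eRa))$ has derivative at least $1$ for $n\ge eRa$. Hence $n_t(cw)\le n_t(w)+\log c$ for $c\ge1$, and it suffices to treat $c=1$. By the definition of $n$,
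$$\sup_{s>0}s^ne^{-as}=\Big(\frac n{ea}\Big)^n=R^n(1+w).$$

For the lower bound, take $\rho=R^n/e$. Then
$$H(t,\rho)\le\int_2^\infty e^{-p}(R^p)^ne^{-aR^p}\,dp\le e^{-2}R^n(1+w).$$
Thus $\Phi(t,w)\ge(e^{-1}-2e^{-2})\,wR^n$ for $w\ge1$.

For the upper bound, take $\rho_0=e^{bt}R^{n+2}$. Substitute $s=R^p$ and keep only $s\in[n/a,n/a+1]$. For large $w$,
$$H(t,\rho_0)=\frac1{\log R}\int_{R^2}^\infty s^{n+1}e^{-as}\,ds\ \ge\ \frac{e^{-a}}{\log R}\,\frac na\,R^n(1+w)\ \ge\ \rho_0w .$$
Since $H(t,\rho)/\rho$ is increasing, $\rho w-H(t,\rho)\le0$ for $\rho\ge\rho_0$. Hence $\Phi(t,w)\le\rho_0w=e^{bt}R^2\Psi_t(w)$.

(iii) For every $\gamma\in\mathbb R^d$, the definition of $\Phi$ gives
$$\Phi(t,|w\theta+z|)\ge\rho\langle\theta+\gamma,w\theta+z\rangle-H(t,\rho|\theta+\gamma|).$$
Subtract $\Phi(t,w)=\rho w-H(t,\rho)$ and use the second identity in (10). The integrand in (9) is then at least
$$\rho\langle\gamma,z\rangle-\int B_p(\theta,\gamma)\,\rho^pe^{-t\psi(p)}\,m(dp).$$
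Insert $\gamma(\cdot)\in\Gamma_{s,x}(\theta)$ and integrate against $\nu_{s,x}$. By Tonelli and the first identity in (10), the subtracted term integrates to at most $\partial_t\Phi$. Take the supremum over $\gamma$. ∎

## 4. An estimate from jump to jump

The next estimate assumes no finite expectations and no bound on the rates.

**Proposition 7.** Work under $P^{t,x}$, and let $t\le t_0<t_1\le T$ and $0\le\sigma\le t_0$. Let $Y$ be càdlàg and adapted, with
$$dY_s=-h_s\,ds+\int Z_s\,d\tilde N.$$
Let $h$, $Z$ and $\varphi\ge0$ be predictable, with $\int_t^T(|h_s|+\varphi_s+\|Z_s\|_q^q)\,ds<\infty$ a.s. Suppose that, a.s. and for a.e. $s$,
$$\langle\theta,h_s\rangle\le\varphi_s+\alpha|Y_s|+S_{s,X_s}(\theta,Z_s)\qquad\text{for all unit vectors }\theta.\tag{11}$$
Put
$$V_s=\Phi\Big(s-\sigma,\ e^{\alpha s}|Y_s|+\int_{t_0}^se^{\alpha s'}\varphi_{s'}\,ds'\Big).$$
Let $\tau_0=t_0$, and let $\tau_k$ be the minimum of $t_1$ and the $k$-th jump time after $t_0$. Then $EV_{t_0}\le EV_{\tau_k}$ for every $k$.

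*Proof.* We show that $V_{\tau_k}\le E[V_{\tau_{k+1}}\mid\mathcal F_{\tau_k}]$. Fix the history up to $\tau_k=s_0<t_1$. Write $x_0=X_{s_0}$ and $\nu_s=\nu_{s,x_0}$.

Up to and including the next jump, a predictable process is a function of $s$ and this history [B, Appendix A2]. With conditional probability at least $e^{-\Lambda(x_0)}>0$, no further jump occurs. So, for almost every history, all the almost sure hypotheses hold along the path with no further jump.

Let $y(s)$, $z(s,\cdot)$, $h(s)$ and $A(s)$ be the values on that path of $Y$, $Z$, $h$ and $\int_{t_0}^se^{\alpha s'}\varphi_{s'}ds'$. They are deterministic, and $y$ is absolutely continuous on $[s_0,t_1]$, with
$$y'=-h-\int z\,d\nu_s.$$
For a.e. $s$ there is a unit vector $\theta$ with $y=|y|\theta$ and $|y|'=\langle\theta,y'\rangle$. On $\{y=0\}$ any $\theta$ works, since both derivatives vanish a.e. there. Put $w=e^{\alpha s}|y|+A$ and $\hat z=e^{\alpha s}z$. By (11),
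$$w'\ge-S_{s,x_0}(\theta,\hat z)-\int\langle\theta,\hat z\rangle\,d\nu_s.\tag{12}$$

Before the next jump, $V$ equals $V^0(s)=\Phi(s-\sigma,w(s))$. If that jump is to $\eta$ at time $s$, the new value of $V$ is
$$V^+(s,\eta)=\Phi\big(s-\sigma,e^{\alpha s}|y+z|+A\big)\ \ge\ \Phi(s-\sigma,|w\theta+\hat z|).$$
Thus (9) and (12) give
$$(V^0)'+\int(V^+-V^0)\,d\nu_s\ge0\quad\text{a.e.}$$
Multiply by $F(s)=\exp(-\int_{s_0}^s\nu_{s'}(K)ds')$ and integrate:
$$V^0(s_0)\le F(t_1)V^0(t_1)+\int_{s_0}^{t_1}F(s)\int V^+(s,\eta)\,\nu_s(d\eta)\,ds.$$
If $s_0=\sigma$, first integrate from $s_0+\varepsilon$, use $\Phi(\varepsilon,\cdot)\ge\Phi(0,\cdot)$, and let $\varepsilon\downarrow0$. By (1), the right side is the required conditional expectation. ∎

By (L) and (2), a solution of (4) satisfies (11) with $\varphi_s=|f(s,X_{s-},0,0)|$. The difference of two solutions satisfies (11) with $\varphi=0$.

## 5. Proof of Theorem 1

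**Step 1: a majorant.** Put $\Xi_t=\Phi(T,e^{\alpha T}G_t)$ and $W(t,x)=E^{t,x}\Xi_t$. By (I) and Lemma 6(ii), $W(0,x)<\infty$.

The variable $\Xi_t$ is nonincreasing in $t$. Under $P^{0,x}$, apply the Markov property at time $t$ on $\{T_1>t\}$, and separately at $T_1$. This gives
$$\sup_tW(t,x)\le e^{\Lambda(x)}W(0,x),\qquad\int_0^T\!\!\int W(s,\eta)\,\nu_{s,x}(d\eta)\,ds\le e^{\Lambda(x)}W(0,x).\tag{13}$$
Also $\int_0^T|f(s,x,0,0)|\,ds<\infty$, because $P^{0,x}(T_1>T)>0$.

**Step 2: approximations.** Put $v_n=0$ for $n\le0$. We construct measurable functions $v_n$, $n\ge1$, satisfying
$$\Phi(t,|v_n(t,x)|)\le W(t,x).\tag{14}$$
By Lemma 6(i), this bound implies $|v_n|^q\le C(1+W)$.

Given $v_{n-1}$, let $v_n(\cdot,x)$ be the solution $y$ of
$$-y'(s)=\int\big(v_{n-1}(s,\eta)-y(s)\big)\nu_{s,x}(d\eta)+f\big(s,x,y(s),v_{n-1}(s,\cdot)-y(s)\big),\qquad y(T)=g(x).\tag{15}$$
By (13), the right side is defined for a.e. $s$ and is integrable at $y=0$. Its Lipschitz constant in $y$ is at most $\nu_{s,x}(K)+\alpha+L\nu_{s,x}(K)^{1/2}$, which is integrable. Picard iteration gives a unique solution, and Lemma 4 shows that it is jointly measurable.

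Under $P^{t,x}$ define
$$Y^n_s=v_{n-N_s}(s,X_s),\qquad Z^n_s=v_{n-1-N_{s-}}(s,\cdot)-Y^n_{s-}.$$
By (15), $dY^n_s=-1_{s\le T_n}f(s,X_s,Y^n_s,Z^n_s)\,ds+\int Z^n_s\,d\tilde N$. Moreover $Y^n_{T_n\wedge T}=g(X_T)1_{T_n>T}$. Apply Proposition 7 with $\sigma=0$, $t_0=t$, $t_1=T$ and $k=n$. Since $V_{\tau_n}\le\Xi_t$, we obtain (14).

**Step 3: convergence.** For $j\ge1$, apply Proposition 7 with $\varphi=0$ to $Y^{n+j}-Y^n$ stopped at $T_n$. Its value at $T_n\wedge T$ is $v_j(T_n,X_{T_n})1_{T_n\le T}$. The application in Step 2 in fact gave $\Phi(s,e^{\alpha s}|v_j(s,\eta)|)\le W(s,\eta)$. Hence
$$\Phi\big(0,|v_{n+j}(t,x)-v_n(t,x)|\big)\le E^{t,x}\big[W(T_n,X_{T_n});T_n\le T\big]\le E^{t,x}\big[\Xi_t;T_n\le T\big].$$
By (A), the right side tends to $0$. By Lemma 6(i), $v_n$ converges pointwise to a measurable $v$, which also satisfies (14).

By (13) and dominated convergence, for every $x$ we have $v_n(\cdot,x)\to v(\cdot,x)$ boundedly and
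$$\int_0^T\!\!\int|v_n-v|^q(s,\eta)\,\nu_{s,x}(d\eta)\,ds\to0.$$
We can therefore pass to the limit in the integrated form of (15). So $v$ solves (3). Checking between jumps and at jumps shows that (5) solves (4).

**Step 4: admissibility.** By (14) and the Markov property, $\Phi(s,|Y_s|)\le E^{t,x}[\Xi_t\mid\mathcal F_s]$ for each $s$. Approximating a stopping time from above by discrete ones extends this to
$$\Phi(\tau,|Y_\tau|)\le E^{t,x}[\Xi_t\mid\mathcal F_\tau]\qquad\text{for all stopping times }\tau\in[t,T].\tag{16}$$
The right sides are uniformly integrable. By Lemma 6(ii), $Y$ is admissible, with $\varepsilon=\delta$.

**Step 5: uniqueness.** Let $Y^1,Y^2$ be admissible solutions of (4). Fix $\delta\in(t,T)$ and an $\varepsilon$ that works for both. Suppose that $Y^1_{t_1}=Y^2_{t_1}$ a.s., where $\delta\le t_0<t_1\le t_0+\varepsilon$.

Apply Proposition 7 to the difference, with $\sigma=t_0$ and $\varphi=0$. By Lemma 6(ii),
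$$V_{\tau_k}\le C\big(1+\Psi_\varepsilon(|Y^1_{\tau_k}|)+\Psi_\varepsilon(|Y^2_{\tau_k}|)\big).$$
So $(V_{\tau_k})$ is uniformly integrable. By (A), almost surely it vanishes for large $k$. Hence $EV_{t_0}=0$, and $Y^1_{t_0}=Y^2_{t_0}$ a.s.

Start from $t_1=T$, step backwards to $\delta$, and let $\delta\downarrow t$. Right continuity gives $Y^1=Y^2$. Their jumps then agree, so $Z^1=Z^2$ a.e. for $P^{t,x}(d\omega)\,\nu_{s,X_{s-}}(d\eta)\,ds$.

Finally, any admissible solution of (3) gives, through (5), an admissible solution of (4) under $P^{0,x}$. Since $P^{0,x}(T_1>T)>0$, this determines $v(\cdot,x)$. ∎

## 6. Proof of Theorem 2

By (6), the Hamiltonian satisfies (L). For $\theta=\pm1$ and $\gamma=\theta(r-1)$, we have $B_p(\theta,\gamma)=r^p-1-p(r-1)$. By (7), or by Lemma 5 if $q>1$, this $\gamma$ lies in $\Gamma_{t,x}(\theta)$. Thus (2) holds and Theorem 1 applies.

Fix $(t,x)$ and a control $u$. For $p\in I$, the drift of $D^p$ is
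$$D^p\int\big(r^p-1-p(r-1)\big)\,d\nu\le\psi(p)D^p.$$
So $e^{-s\psi(p)}D_s^p$ is a nonnegative local supermartingale, and $E[e^{-\tau\psi(p)}D_\tau^p]\le1$ for all stopping times $\tau$. In particular $D$ is a martingale, and $P_u$ is a probability.

For $0<\beta\le1/2$, multiply this bound by $\beta^p$ and integrate in $p$. We get $EH(\tau,\beta D_\tau)\le H(0,\beta)\le2\beta^2$. For $\mathcal F_\tau$-measurable $\zeta\ge0$, the inequality $\beta D_\tau\zeta\le\Phi(\tau,\zeta)+H(\tau,\beta D_\tau)$ then gives
$$E_u\zeta\le\beta^{-1}E\,\Phi(\tau,\zeta)+2\beta.\tag{17}$$
Hence $E_uG_t<\infty$. Since $l(s,x,u)\ge f(s,x,0)$, the cost is well defined in $(-\infty,\infty]$.

By Girsanov's theorem [J], the jump compensator under $P_u$ is $r\,\nu\,ds$. Write $l_s=l(s,X_s,u_s)$ and
$$c_s=f(s,X_s,Z_s)-\int Z_s(r-1)\,d\nu_{s,X_s}\ \le\ l_s.$$
Then $Y_s-Y_t+\int_t^sc$ is the integral of $Z$ against the $P_u$-compensated jump measure. Let $\sigma_k$ be the first time that $\int_t^s(|c|+\int|Z|r\,d\nu)$ reaches $k$, capped at $T$. Almost surely $\sigma_k=T$ for large $k$, and
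$$v(t,x)=E_u\Big[Y_{\sigma_k}+\int_t^{\sigma_k}c_s\,ds\Big].\tag{18}$$

Apply (17) to $\zeta=|Y_{\sigma_k}|1_{\sigma_k<T}$ and use (16). Letting $k\to\infty$ and then $\beta\downarrow0$ shows that $E_uY_{\sigma_k}\to E_ug(X_T)$. Also $E_u\int_t^{\sigma_k}l_s\,ds\to E_u\int_t^Tl_s\,ds$, by monotone convergence for $l^+$ and $l^-$.

Thus (18) gives $v\le J$. If $c_s\ge l_s-\varepsilon$ a.e., it also gives $J\le v+\varepsilon T$. Taking $\varepsilon=0$ proves (a).

For (b) we use the von Neumann–Aumann selection theorem [SB]. It states that a measurable subset of the product of a finite measure space and a standard Borel space, with nonempty sections, admits an almost everywhere measurable selection.

Apply it on $[t,T]\times K$, with the measure $ds\,P^{t,x}(X_s\in dx')$, to the set of $\varepsilon$-minimizers in (8) at $z=v(s,\cdot)-v(s,x')$. The resulting feedback control satisfies $c_s\ge l_s-\varepsilon$ a.e., so $J\le v+\varepsilon T$. ∎

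## 7. Proof of Theorem 3

For the two-action problem,
$$f(t,x,z)=\min\Big(0,(R-1)\int z\,d\nu_{t,x}\Big).$$
Put $a=\lambda T$, $\pi_k=e^{-a}a^k/k!$ and $\xi=-g(X_T)\ge0$. We first prove two facts, valid whenever the total jump rate under $P^{0,x}$ is $\lambda$ for a.e. time.

**Fact 1.** *If an admissible solution exists, then $E^{0,x}[R^{N_T}\xi]<\infty$.*

Since $f\le0$, the process $Y$ is a local submartingale. It is uniformly integrable over stopping times in each $[\delta,T]$, and $Y_T\le0$. Hence $Y\le0$.

Under the constant control $u=R$, the drift of $Y$ is $-f+(R-1)\int Z\,d\nu\ge0$. So $-Y$ is a nonnegative local supermartingale under $P_u$. By Fatou's lemma,
$$-v(0,x)\ge E_u\xi=e^{-(R-1)a}E^{0,x}[R^{N_T}\xi].$$

**Fact 2.** *If $\xi\le C(k+1)!/(Ra)^{k+1}$ on $\{N_T=k\}$ for all $k$, then $\Psi_T(\xi)\le C'R^{N_T}\xi$.*

Use $j!\le ej(j/e)^j$. For large $k$, on $\{N_T=k\}$,
$$1+\xi\le C''(k+1)\Big(\frac{k+1}{eRa}\Big)^{k+1}\le\Big(\frac{k+3}{eRa}\Big)^{k+3}.$$
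So $n_T(\xi)\le k+3$. For the finitely many remaining $k$, $n_T(\xi)$ is bounded.

**Part (a).** Sufficiency is Theorem 2. Conversely, Fact 1 gives $\sum_k|g(x+k)|R^k\pi_k<\infty$. The terms of this series are bounded, so Fact 2 applies and gives (I).

**Part (b), $q=1$.** Let $K=\{o\}\cup\big((0,T]\times\{1,2,\dots\}\times(0,1)\big)$. At time $t>0$, the state $o$ jumps at rate $\lambda$ to $(t,1,\omega')$. The state $(s,k,\omega)$ is frozen until time $s$, and afterwards jumps at rate $\lambda$ to $(s,k+1,\omega')$. In both cases $\omega'$ is uniform on $(0,1)$.

Let $Q$ be the quantile function of $\mu$, and let $F_k=\sum_{j<k}\pi_j$. Put
$$g(o)=0,\qquad g(s,k,\omega)=-Q(F_k+\omega\pi_k).$$
Under $P^{0,o}$, the variable $\xi$ has the law of $Q(\omega)1_{\omega>\pi_0}$ with $\omega$ uniform. Hence $E^{0,o}\Psi_T(\xi)=\infty$.

Suppose that $E^{0,o}[R^{N_T}\xi]<\infty$. On $\{N_T=k+1\}$ we have $\xi\ge Q(F_{k+1})$, so the numbers $Q(F_{k+1})R^{k+1}\pi_{k+1}$ are bounded. On $\{N_T=k\}$ we have $\xi\le Q(F_{k+1})$. Fact 2 then gives $E^{0,o}\Psi_T(\xi)<\infty$, a contradiction. Thus the control $u=R$ has cost $-\infty$, and Fact 1 rules out an admissible solution.

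It remains to check the tail bound, which is clear from $o$. From $x=(s,k,\omega)$, the final counter is $k$ plus a Poisson variable of mean $a'=\lambda(T-s)<a$. The probability that it equals $j$ is at most $Cj^k(a'/a)^j\pi_j\le C_x\pi_j$. If $j>k$, the last coordinate is uniform. The single atom with $j=k$ can be absorbed into $C_x$, because $\mu$ has unbounded support.

**Part (b), $q>1$.** Let $K=\{o\}\cup[0,\infty)$ and $\nu_{t,o}=\mu$, with all other states absorbing. Put $g(o)=0$ and $g(w)=-w$.

Since $g\notin L^q(\mu)$, there is $\gamma\ge0$ with $\|\gamma\|_{q'}\le\min(\kappa,L)$ and $\int\gamma(w)w\,\mu(dw)=\infty$. The single action $r=1+\gamma$ satisfies (6) and has cost $-\infty$. A solution of (3) would equal $g$ on the absorbing states, which violates the $L^q$ requirement at $o$.

**The criterion for $\Theta$.** If the lower limit is positive, $\Theta$-integrability implies (I). Otherwise choose $w_j$ with $\Psi_T(w_j)\ge2^j$ and $\Theta(w_j)\le2^{-j}\Psi_T(w_j)$. Let $\mu$ give mass $1/\Psi_T(w_j)$ to $w_j$, and the remaining mass to $0$. Then $\int\Psi_T\,d\mu=\infty$ and $\int\Theta\,d\mu<\infty$. The problem just constructed has $E^{0,x}\Theta(G_0)<\infty$ for all $x$, but no admissible solution.

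**Part (c).** Choose $0=t_0<t_1<\cdots\uparrow T$ with
$$\ell_n=t_{n+1}-t_n=\frac{c_0}{(n+2)\log^2(n+2)}.$$
On $K=\{0,1,\dots\}$, let $n$ jump to $n+1$ at rate $\lambda1_{(t_n,t_{n+1})}(t)$. Put $M_n=\prod_{j<n}(1-e^{-R\lambda\ell_j})^{-1}$ and
$$v(t,n)=\begin{cases}M_n,&t\le t_n,\\ M_{n+1}\big(1-e^{-R\lambda(t_{n+1}-t)}\big),&t_n\le t\le t_{n+1},\\ 0,&t\ge t_{n+1}.\end{cases}$$
Then $v(T,n)=0$ and
$$-\partial_tv(t,n)=R\lambda1_{(t_n,t_{n+1})}(t)\big(v(t,n+1)-v(t,n)\big),$$
which is (3). Moreover $\sup_sv(s,X_s)\le M_{X_T}$, and for $n>x$,
$$P^{0,x}(X_T\ge n)\le\prod_{j=x}^{n-1}\lambda\ell_j\le C_xR^{-n}M_n^{-1}.$$
The last step uses $R\lambda\ell_j\le e^{R\lambda\ell_j}(1-e^{-R\lambda\ell_j})$. Since $\log M_n\sim n\log n$, we have $\Theta_c(M_n)=M_ne^{(c+o(1))n}$. The required expectation is therefore finite for $c<\log R$.

This chain can be driven by a Poisson process, ignoring the points that arrive while its rate is zero. So the example also shows that a Lipschitz Poisson BSDE can have solutions outside the uniqueness class of [CFJ], a question raised there.

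**Part (d).** Let $v(t,x)=P^{t,x}(T_n\le T\text{ for all }n)$. It is bounded, and it is nonzero if (A) fails. Conditioning on the first jump gives
$$v(t,x)=\int_t^Te^{-\int_t^s\nu_{s',x}(K)ds'}\int v(s,\eta)\,\nu_{s,x}(d\eta)\,ds.$$
Differentiation gives (3) with $f=g=0$. ∎
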